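\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\SW}{SW}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\sss}{\mathcal S}
\newcommand{\rr}{\mathcal R}
\newcommand{\ttt}{\mathcal T}
\newcommand{\HM}{\mathit{HM}}
\newcommand{\spc}{\ensuremath{\mathrm{Spin}^{\mathbb C}}}
\newcommand{\sh}[1]{\subsection*{#1}}

\title{The Seiberg--Witten invariants and $4$--manifolds\\ with inessential tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Taubes's formula for the Seiberg--Witten invariants of a $4$--manifold cut along
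a $3$--torus assumes that the torus is homologically essential. It is shown that
the formula holds for every non-separating torus, and for every separating torus
except an inessential one that bounds a piece with $b^+=b_3=0$. Each piece of
this kind gives a counterexample, and a corrected formula is proved for these
pieces.
\end{abstract}

\section{Introduction}

The purpose of this article is to remove the homological hypothesis from the
Mayer--Vietoris theorem of Taubes \cite{T1}. Theorem \ref{thm:main} says that his
formula remains true for all $3$--tori outside one explicit family, and Theorem
\ref{thm:sharp} says that the exceptions are real. The formula for the
exceptional family takes longer to state and is given as Theorem \ref{thm:exc}.

Some background is needed first. Manifolds are smooth, compact and oriented. Let
$X$ be a connected $4$--manifold whose boundary is a possibly empty union of
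$3$--tori. Let $\sss(X)$ be the set of \spc\ structures on $X$ relative to the
boundary. The Seiberg--Witten invariant is a formal sum
\[
\SW_X=\sum_{s\in\sss(X)}\sw_X(s)\,s
\]
with integer coefficients, defined up to one overall sign. If $X$ is closed, it
is defined when $b^+(X)\ge1$, and for $b^+(X)=1$ it depends on a chamber, that
is, an orientation of $H^+(X)$. If $X$ has boundary, the definition in \cite{T1}
uses a class $\varpi\in H^2(X;\R)$ that is non-zero on each boundary component,
and the sum can be infinite.

Now let $M$ be a $3$--torus in the interior of $X$, and let $X_M$ be $X$ cut open
along $M$. When $X_M$ has two components, $\SW_{X_M}$ means the product of their
invariants. Gluing defines a map $\wp\colon\sss(X_M)\to\sss(X)$. Call $M$
\emph{essential} if the restriction $H^2(X;\R)\to H^2(M;\R)$ is non-zero, and
\emph{inessential} otherwise. For essential $M$, the main theorem of \cite{T1} is
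the formula
\begin{equation}\label{eq:main}
\SW_X=\pm\,\wp(\SW_{X_M}).
\end{equation}

Call a connected $4$--manifold $N$ \emph{thin} if its boundary is a single
$3$--torus and $b^+(N)=b_3(N)=0$. Two examples are $T^2\times D^2$ and the
exterior of a $2$--torus in $S^4$. Call $M$ \emph{exceptional} if it is
inessential and is the boundary of a thin submanifold of $X$. Lemma
\ref{lem:top} will show that this submanifold has $b_1=1$ or $b_1=2$.

\begin{thm}\label{thm:main}
Let $X$ be a connected $4$--manifold whose boundary is a possibly empty union of
$3$--tori. If $X$ is closed, assume $b^+(X)\ge1$, and if $b^+(X)=1$, use either
chamber. Let $M\subset X$ be an inessential $3$--torus that is not exceptional.
Then the invariant of each component of $X_M$ is a finite sum which, up to sign,
is independent of all choices, and \eqref{eq:main} holds.
\end{thm}

In particular, no hypothesis at all is needed on a non-separating torus. Note
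that \eqref{eq:main} computes the invariant of each individual \spc\ structure.
This matters here, since for inessential $M$ the structures that agree on $X_M$
differ by torsion classes.

\begin{thm}\label{thm:sharp}
Let $N$ be any thin manifold with $b_1(N)>0$. There are manifolds $W$ and $W'$
with boundary $-\partial N$, homeomorphic relative to the boundary and with
$b^+=3$, such that $\partial N$ is inessential in $W\cup N$ and in $W'\cup N$,
and
\[
\SW_W=\SW_{W'}=0,\qquad \SW_{W\cup N}\neq0,\qquad \SW_{W'\cup N}=0 .
\]
\end{thm}

So for no such $N$ is there a formula that uses only the topological type of the
decomposition and the invariants $\SW$ of its pieces. Theorem \ref{thm:exc} says
what further information about $W$ is required.

Two comments may help to place these results. The first concerns earlier work.
Morgan, Mrowka and Szab\'o \cite{MMS} gave formulas along a separating $T^3$ for
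the \emph{sum} of the invariants over all \spc\ structures with given
restrictions to the pieces. The separating case of Section \ref{sec:orbit} below
belongs to that circle of ideas. Other proofs of the product formula for essential tori are due to
Park \cite{P} and to Kronheimer and Mrowka \cite{KM}. The book \cite{KM} also
expresses the invariants of a manifold split along a general $3$--manifold as a
pairing of Floer classes, and that theory is used heavily here. Jabuka and Mark
\cite{JM} proved such a pairing formula, with twisted coefficients, for the
Ozsv\'ath--Szab\'o invariants. It applies to separating hypersurfaces that are
essential or have $b^+>0$ on both sides, and they deduce the analog of
\eqref{eq:main} for essential separating tori. Thus, when $M$ separates and both
sides have $b^+>0$, Theorem \ref{thm:main} is close to what \cite{MMS},
\cite{KM} and \cite{JM} lead one to expect. For non-separating hypersurfaces
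that are not essential, the closest result known to the author is Fr\o yshov's
Lefschetz formula \cite{Fy}, which is for rational homology spheres. The main
new points here are the non-separating case and the determination of the
exceptions, with their formula.

The second comment concerns the proof. When $M$ is inessential, the image $G$ of
$H_2(M)$ in $H_2(X)$ is a finite group. The difference of the two sides of
\eqref{eq:main} will be shown to be constant on each $G$--orbit, and to have sum
zero over each $G$--orbit. For the first assertion, a $2$--torus parallel to $M$
is drilled out of $X$. This makes a copy of $M$ essential, so that Taubes's
theorem applies, and the effect of filling the $2$--torus back in can be
computed. The second assertion comes from the Floer homology of $T^3$ and, in
the non-separating case, of $T^3\#T^3$.

As in the main theorem of \cite{T1}, the invariants are those without insertions
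from $H_1(X)$. Overall signs are not identified, but a sign written $\pm$ never
depends on the \spc\ structure. The remaining sections are as follows.
\begin{enumerate}\small\setcounter{enumi}{1}\itemsep0pt
\item The Seiberg--Witten invariants
\item Preliminary Floer theory
\item Sums over orbits
\item Proofs of the gluing theorems
\item Implications
\end{enumerate}

\section{The Seiberg--Witten invariants}

This section recalls what is needed from \cite{T1} and ends with the statements
of the general gluing theorems. Homology has integer coefficients unless others
are shown, and $H_2$ is written multiplicatively when it acts on \spc\
structures.

\sh{a) Topological preliminaries}

Let $N$ be a $4$--manifold with connected boundary $Y$. Write $K_N$ for the image
of $H^1(N)$ in $H^1(Y)\cong H_2(Y)$. It is the kernel of $H_2(Y)\to H_2(N)$, and
the image of this last map is denoted by $G_N$. If $X=W\cup_YN$ is closed, the
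Mayer--Vietoris sequence shows that the image of $H_2(Y)$ in $H_2(X)$ is
\begin{equation}\label{eq:G}
G\cong H^1(Y)/(K_W+K_N).
\end{equation}

\begin{lem}\label{lem:top}
Let $W$ be a connected $4$--manifold bounded by $3$--tori.
\begin{enumerate}\itemsep0pt
\item For each component $M$ of $\partial W$, the image of $H_2(M)$ in $H_2(W)$
is infinite.
\item If $\partial W$ is disconnected, the image of $H_2(\partial W)$ in $H_2(W)$
has rank at least $2$.
\item If $Y$ is a closed hypersurface in a closed $4$--manifold $X$, and $G$ is
the image of $H_2(Y)$ in $H_2(X)$, then $b^+(X)=b^+(X_Y)+\rank G$.
\end{enumerate}
\end{lem}

\begin{proof}
Use rational coefficients. The kernel of $H_2(M)\to H_2(W)$ is dual to the image
of $H^1(W,\partial W-M)$ in $H^1(M)$. The product of three classes in this image
vanishes on $[M]$ by Stokes' theorem. So the image is a proper subspace, which
gives (1).

If (2) fails, the image of $H^1(W)$ in $H^1(\partial W)$ contains the kernel of a
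linear form $\ell\ne0$. The triple product vanishes on this kernel, so
$\ell\wedge\sum\omega_i=0$, where $\omega_i$ is the volume form on $H^1$ of the
$i$th component. But if $\ell$ has a non-zero part $\ell_j$ on the $j$th
component and $i\ne j$, then nothing cancels the term $\ell_j\wedge\omega_i$.

For (3), note that $G$ is isotropic and that the image of $H_2(X_Y)$ is its
orthogonal complement.
\end{proof}

By (1), a class $\varpi$ that is non-zero on every boundary component always
exists. If $N$ is thin, then $H^1(N,\partial N)=0$, so $K_N\cong H^1(N)$, and (1)
gives $b_1(N)\le2$. If $\partial N$ is inessential in some $X$, then $K_N\ne0$, by
(1) applied to the other side.

\sh{b) The invariants, and gluing along essential tori}

A flat $3$--torus has a standard \spc\ structure, with a constant spinor. An
element of $\sss(X)$ is a \spc\ structure on $X$ together with a homotopy class
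of identifications with the standard structure over $\partial X$. The set
$\sss(X)$ is a principal homogeneous space for $H^2(X,\partial X)\cong H_2(X)$.
Each $s\in\sss(X)$ has a Chern class $c(s)\in H^2(X,\partial X)$. Put
\[
d(s)=\tfrac14\bigl(c(s)^2-2\chi(X)-3\sigma(X)\bigr).
\]
This number depends only on the underlying \spc\ structure and is additive under
gluing. The map $\wp$ intertwines the actions of $H_2(X_M)$ and $H_2(X)$. It is
onto when $M$ is inessential, since every Chern class then vanishes on $M$. For
$X=W\cup N$, write $w\cup n$ for $\wp(w,n)$, and extend this notation bilinearly.

In \cite{T1} the points of this principal homogeneous space are labeled by the
underlying structure and $c(s)$. A solution of the equations there is asymptotic
on each end to a solution with constant non-zero spinor, and so determines an
element of $\sss(X)$. The gluing maps of \cite[Proposition 3.8]{T1} cover $\wp$.

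Call a formal sum over $\sss(X)$ a \emph{$\varpi$--series} if, for each underlying
\spc\ structure and each real $m$, it has finitely many non-zero terms with
$c(s)\cdot\varpi\le m$. If $g\in H_2(\partial X)$ has infinite order in $H_2(X)$,
then multiplication by $1-g$ is injective on $\varpi$--series, since no non-zero
$\varpi$--series is invariant under $g$.

\begin{thm}[Taubes {\cite[Proposition 2.4, Theorems 2.5 and 2.7]{T1}}]
\label{thm:T}
Let $X$ be connected and bounded by $3$--tori, with $\partial X\ne\varnothing$ or
$b^+(X)\ge2$. Let $\varpi\in H^2(X;\R)$ be non-zero on each boundary component.
Then $\SW_X$, defined using $\varpi$, is a $\varpi$--series. If $\varpi$ is also
non-zero on the $3$--torus $M\subset X$, and its restriction is used to define
$\SW_{X_M}$, then \eqref{eq:main} holds.
\end{thm}

Let $V=T^2\times D^2$, and let $E_k$ be the exterior of a regular fiber in the
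elliptic surface $E(k)$. Let $t$ denote the class of the core torus or of the
fiber. The standard computations recorded in \cite[Section 1]{T1} read, in the
present notation,
\begin{equation}\label{eq:ex}
(1-t)\SW_V=\pm v,\qquad \SW_{E_1}=\pm e_1,\qquad \SW_{E_2}=\pm(1-t)e_2 .
\end{equation}
Here $v$, $e_1$ and $e_2$ are single relative structures with $d=0$, and they do
not depend on $\varpi$.

The manifold $E_k$ is simply connected, and $b^+(E_2)=2$. If $E_k$ is attached to
a boundary component of $X$, then $H_2(X)$ injects into $H_2(X\cup E_k)$. Hence
$s\mapsto s\cup e_k$ is injective, and every $\varpi$ extends over $E_k$. This
will be used without comment.

\sh{c) Finiteness}

\begin{prop}\label{prop:fin}
Let $W$ be connected, with non-empty boundary consisting of $3$--tori.
\begin{enumerate}\itemsep0pt
\item If $\partial W$ is connected and $t\in H_2(\partial W)$ is primitive, then
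$(1-t)\SW_W$ is a finite sum, independent of $\varpi$ up to sign.
\item The same holds for $\SW_W$ itself if $\partial W$ is disconnected, or
$b^+(W)>0$, or $\rank G_W\ge2$.
\item The same holds for $\SW_W$ if $b_3(W)>0$.
\end{enumerate}
Thus $\SW_W$ can be infinite only if $W$ is thin and $b_1(W)=2$.
\end{prop}

\begin{proof}[Proof of (1) and (2)]
For (1), attach $E_2$ with fiber $t$. For (2), attach $E_1$ to every boundary
component. By Lemma \ref{lem:top}, the result is a closed manifold with
$b^+\ge2$. Its invariant is a finite sum, and Theorem \ref{thm:T} and
\eqref{eq:ex} identify that invariant with the sum in question.
\end{proof}

Part (3) is proved at the end of Section \ref{sec:orbit} and is not used before
then.

\sh{d) The Mayer--Vietoris gluing theorems}

Let $I\subset\Z[H_2(M)]$ be the augmentation ideal. If $t_1,t_2,t_3$ is a basis
of $H_2(M)$, then $I$ is generated by the elements $1-t_i$.

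Let $X$ be as in Theorem \ref{thm:main} and let $M$ be inessential. At most one
component of $X_M$ is thin; for closed $X$ this follows from Lemma
\ref{lem:top}(3). Let $H_2(M)$ act on $\sss(X_M)$ through one of the two copies
of $M$, taken in the thin component if there is one. By Proposition
\ref{prop:fin}, the sum $u\SW_{X_M}$ is finite for every $u\in I$, whichever
classes $\varpi$ are used on the components.

\begin{thm}\label{thm:I}
Let $X$ be as in Theorem \ref{thm:main}, and let $M\subset X$ be any inessential
$3$--torus, exceptional or not. There is a sign $\varepsilon$ such that
\[
u\,\SW_X=\varepsilon\,\wp(u\,\SW_{X_M})\qquad\text{for all }u\in I .
\]
\end{thm}

To complete this in the exceptional case, let $N$ be thin with $b_1(N)>0$. Let
$K'\subset H^1(\partial N)$ be the direct summand that contains $K_N$ with finite
index, and let $\nu$ be this index. Define the \emph{model} $N_0$ of $N$ to be
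$V$ if $b_1(N)=2$, and the exterior of the unknotted $2$--torus in $S^4$ if
$b_1(N)=1$. Identify $\partial N_0$ with $\partial N$ so that $K_{N_0}=K'$. The
model has exactly one \spc\ structure that is standard on its boundary.

\begin{thm}\label{thm:exc}
Let $W$ be connected, with boundary a $3$--torus $M$ and with $b^+(W)\ge1$.
Orient $H^+(W)$ if $b^+(W)=1$, and use this orientation to fix all chambers.
There are formal sums $A_1,A_2,A_3$ over $\sss(W)$, finite on each
$H_2(M)$--orbit, which satisfy
\begin{equation}\label{eq:A}
\SW_W=\pm\sum_i(1-t_i)A_i
\end{equation}
and have the following property. Let $X=W\cup_MN$, with $N$ thin and $M$
inessential, and let $s=w\cup n$ have $d(s)\ge0$.
\begin{itemize}
\item If $d(n)=0$, then $\sw_X(s)$ is the coefficient of $s$ in
\begin{equation}\label{eq:exc1}
\pm\sum_iA_i\cup\bigl((1-t_i)\SW_N\bigr).
\end{equation}
\item If $d(n)\ne0$, then, with $G$ the finite group in \eqref{eq:G},
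\begin{equation}\label{eq:exc2}
\sw_X(s)=\pm\frac{\nu}{|G|}\sum_{s_0}\sw_{W\cup N_0}(s_0).
\end{equation}
The sum is over the \spc\ structures on $W\cup N_0$ that agree with $s$ on $W$.
\end{itemize}
\end{thm}

Formula \eqref{eq:exc1} is Taubes's product with the factors $1-t_i$ moved from
$\SW_W$ onto $\SW_N$. The decomposition \eqref{eq:A} is not determined by
$\SW_W$, and this is the missing information. The first case occurs only when
$b_1(N)=2$. If $b_1(N)=2$ in the second case, then $d(s_0)\ge2$, so
\eqref{eq:exc2} vanishes whenever $W\cup N_0$ has simple type. According to the
recent preprint \cite{ST}, this is always so when $b^+\ge2$. That result is not
used here.

\section{Preliminary Floer theory}

In this section and the next, $Y$ is $T^3$ or $T^3\#T^3$, with its unique \spc\
structure of Chern class zero. Relative structures on a manifold bounded by $Y$
are defined as before, using a fixed model of this structure. The symbol $\HM$
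denotes the ``to'' (checked) version of monopole Floer homology \cite{KM}.

\sh{a) The pairing formula}

The fundamental group of the configuration space of $Y$ is $H^1(Y)\cong H_2(Y)$.
So a homomorphism $\rho$ from $H_2(Y)$ to the units of a commutative ring $R$
defines a local system, and with it a graded $R[U]$--module $\HM(Y;\rho)$. The
chain complex is obtained by change of rings from the one for the group ring
$\rr=\Z[H_2(Y)]$.

Let $N$ be connected with boundary $-Y$, let $n\in\sss(N)$, and suppose that
$\rho$ is trivial on $K_N$. Remove a ball from $N$, and weight the solutions in
the class $gn$ by $\rho(g)$, for $g\in G_N$. This gives a $U$--equivariant
cobordism map \cite[Section 23]{KM}
\[
\HM(N,n)\colon\HM(Y;\rho)\to\HM(S^3)\otimes R=R[U^{-1}].
\]
Let $\lambda_{N,n}\colon\HM(Y;\rho)\to R$ be the coefficient of the lowest
generator in this map.

\begin{prop}\label{prop:pair}
Let $W$ be connected with boundary $Y$ and $b^+(W)\ge1$. Orient $H^+(W)$ if
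$b^+(W)=1$. For $w\in\sss(W)$ and $\rho$ trivial on $K_W$, there is a homogeneous
class $\psi(W,w)\in\HM(Y;\rho)$, natural under change of rings, with the
following property. If $N$ and $n$ are as above, $X=W\cup N$, and
$d(w\cup n)=2m\ge0$, then
\[
\lambda_{N,n}\bigl(U^m\psi(W,w)\bigr)=\pm\sum_{g\in G}\rho(g)\,
\sw_X\bigl(g(w\cup n)\bigr).
\]
If $b^+(X)=1$, the chamber is the one given by the orientation of $H^+(W)$.
\end{prop}

\begin{proof}
For $b^+(W)\ge2$ this is due to Kronheimer and Mrowka. The class $\psi$ is the
image of the generator of $\widehat{\HM}(S^3)$ under the mixed map
$\overrightarrow{\HM}$ of $W$ minus a ball. The formula combines the composition
law for this map with its relation to the invariants of closed manifolds
\cite[Theorem 3.5.3 and Sections 27.3--27.4]{KM}. Both are proved by chain
homotopies that respect the homotopy classes of solutions, so they hold with the
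weights $\rho(g)$.

In those proofs, the hypothesis on $b^+$ serves to exclude reducible solutions
for the families of metrics and perturbations that are used. When $b^+(W)=1$, a
large perturbation does the same, as follows. The Riemannian manifolds that occur
are obtained from $W$ or $X$ by removing balls, inserting necks along $Y$ and
along $3$--spheres, and attaching cylindrical ends. Choose a closed $2$--form
$\kappa$ with compact support in $W$, away from the balls and collars, such that
$\int\kappa\wedge\kappa>0$. Add a multiple of $\kappa^+$ to the curvature
equation, chosen so that for a reducible solution with curvature $F$ on the
determinant line, the form
\[
\Omega=\tfrac{i}{2\pi}F-r\kappa
\]
is anti-self-dual outside the necks, ends and collars. In that region,
$\Omega\wedge\Omega\le0$.

On the collars, $\|\Omega^+\|_{L^2}$ is bounded, because a tame perturbation is
bounded on reducible configurations. On a neck or an end, the solution is a
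downward gradient trajectory of $\mathcal L+f$, where $\mathcal L$ is the
Chern--Simons--Dirac functional. The perturbing function $f$ can be taken to be
bounded on reducibles, since cylinder functions are bounded. The integral of
$\Omega\wedge\Omega$ over the neck or end is a positive multiple of the increase
in $\mathcal L$, and so is bounded above. Therefore
\[
\int\Omega\wedge\Omega\le C,
\]
with $C$ independent of $r$ and of the lengths of the necks. The bound persists
when the abstract perturbations are scaled down to zero on the closed manifold.

On the other hand, this integral differs by a bounded amount from
$(c-r[\kappa])^2$, where $c$ is the Chern class. This number is constant on each
$H_2(Y)$--orbit and tends to infinity with $r$. So for large $r$ there are no
reducibles in any of the families, and the arguments of \cite{KM} apply. The
class $\psi$ is independent of large $r$, since increasing $r$ is itself a family
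without reducibles. Thus $r$ can be chosen to suit $N$ and $n$. If $b^+(X)=1$,
the perturbation lies in the chamber determined by $\kappa$, and the sign of
$\kappa$ can be chosen to give the required one.
\end{proof}

\sh{b) The Floer homology of $T^3$}

The following facts are from \cite[Section 37]{KM}; the complex is also described
in \cite{L}. On a flat $T^3$ there is an admissible perturbation with no
irreducible critical points. The generators form towers over the eight critical
points of a standard Morse function on the torus $\mathbb T$ of flat connections.
Spectral flow occurs only on trajectories that end at the minimum, and it shifts
the tower over the minimum up by two. There is consequently a degree $k_0$ with
these properties:
\begin{itemize}\itemsep0pt
\item The complex vanishes below degree $k_0$. In degree $k_0$ it is spanned by
the lowest generators over the three points of index $1$.
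\item On the lowest generators over the three points of index $2$, the
differential is the Morse differential of $\mathbb T$.
\item If $\rho$ is a non-trivial homomorphism to the positive real numbers, then
$\HM(T^3;\rho)$ is a copy of $\R$ in degree $k_0$.
\end{itemize}

Put $B=\HM_{k_0}(T^3;\rr)$. The first property gives
$\HM_{k_0}(T^3;\rho)=B\otimes_{\rr}R$ for every $\rho$. The next lemma is the
monopole version of a computation of Ozsv\'ath and Szab\'o \cite{OS2}, with the
isomorphism made explicit.

\begin{lem}\label{lem:B}
For $Y=T^3$, the class $\psi(W,w)$ has degree $k_0+d(w)$, and
$\lambda_{E_1,e_1}$ maps $B$ isomorphically onto $I\subset\rr$.
\end{lem}

\begin{proof}
For primitive $t$, let $\psi_t=\psi(E_2,e_2)\in\HM(T^3;\rr)$, where the boundary
is identified so that the fiber is $t$. Proposition \ref{prop:pair}, Theorem
\ref{thm:T} and \eqref{eq:ex} give
\begin{equation}\label{eq:psit}
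\lambda_{E_1,e_1}(\psi_t)=\pm(1-t).
\end{equation}
So $\psi_t$ remains non-zero for a positive real $\rho$ with $\rho(t)\ne1$, and
therefore has degree $k_0$. The index formula then gives the degree of every
$\psi(W,w)$.

By the second property, $B$ is a quotient of the cokernel of the cellular
boundary map $C_2\to C_1$ of the universal cover of $\mathbb T$. This cokernel is
isomorphic to $I$. Consider the composition of $I\twoheadrightarrow B$ with
$\lambda_{E_1,e_1}$. Since $\rr$ is a unique factorization domain and $1-t_1$,
$1-t_2$ are coprime, this composition is multiplication by some $a\in\rr$. By
\eqref{eq:psit}, $a$ divides both $1-t_1$ and $1-t_2$. So $a$ is a unit, and the
lemma follows.
\end{proof}

\sh{c) Implications for gluing}

\begin{prop}\label{prop:A}
Let $W$ be as in Theorem \ref{thm:exc}. There are sums $A_1,A_2,A_3$ over
$\sss(W)$, finite on each $H_2(M)$--orbit, such that for every connected $N$ with
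boundary $-M$, the sums $\SW_{W\cup N}$ and \eqref{eq:exc1} have the same
coefficient at each $w\cup n$ with $d(n)=0$.
\end{prop}

\begin{proof}
Identify $B$ with $I$ by Lemma \ref{lem:B}. Choose one $w$ in each
$H_2(M)$--orbit on which $d=2m$ is even and non-negative. The class
$U^m\psi(W,w)$, with coefficients in $\Z[G_W]$, lies in
$I\otimes_{\rr}\Z[G_W]$. Write it as $\sum_i(1-t_i)\otimes a_i(w)$, and set
$A_i=\sum_wa_i(w)\,w$.

Let $d(n)=0$. The functional $\lambda_{N,n}$ defines an $\rr$--linear map
$\ell\colon I\to\Z[G_N]$. Let $S$ be the part of $\SW_N$ supported on the orbit
$G_Nn$. By Lemma \ref{lem:top}, there is a primitive $t\in H_2(M)$ of infinite
order in $G_N$. Now $\psi_t=\pm(1-t)$, so Proposition \ref{prop:pair} and Theorem
\ref{thm:T}, applied to $E_2\cup N$, give
\[
\ell(1-t)\,n=\epsilon\,(1-t)S,
\]
with a sign $\epsilon$ independent of $n$. For $u\in I$ one has
$(1-t)\ell(u)=u\,\ell(1-t)$. Cancelling $1-t$ gives $\ell(u)\,n=\epsilon\,uS$.

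Finally, apply Proposition \ref{prop:pair} to $W\cup N$ with $R=\Z[G]$. It says
that the part of $\SW_{W\cup N}$ on the orbit of $w\cup n$ is
$\pm\sum_ia_i(w)\,\ell(1-t_i)\,(w\cup n)$, as required. On orbits where $d(w)$ is
odd or negative, both sides vanish.
\end{proof}

The last part of the next corollary is an analog of the Torres formula for
Alexander polynomials.

\begin{cor}\label{cor:torres}\leavevmode
\begin{enumerate}\itemsep0pt
\item The sums $A_i$ satisfy \eqref{eq:A}.
\item Let $W$ be connected and bounded by $3$--tori, with $b^+(W)\ge1$, and let
$M$ be a component of $\partial W$. Then the coefficients of $\SW_W$ add up to
zero on each $H_2(M)$--orbit.
\item Let $X=W\cup V$ be closed with $b^+(X)\ge1$, and suppose that the class $t$
of the core of $V$ is torsion in $H_2(X)$. Then $(1-t)\SW_X=\pm\SW_W\cup\,v$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), take $N=E_1$ and use $\SW_{W\cup E_1}=\pm\SW_W\cup\,e_1$. For (2),
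attach $E_1$ to the other boundary components and apply (1).

In (3), the torus $\partial V$ is inessential. So $b^+(W)=b^+(X)$, and every
\spc\ structure on $X$ has the form $w\cup n$. Also $d=0$ on all of $\sss(V)$.
Proposition \ref{prop:A} and \eqref{eq:ex} now give
\[
(1-t)\SW_X=\pm\sum_iA_i\cup(1-t_i)v=\pm\Bigl(\sum_i(1-t_i)A_i\Bigr)\cup v,
\]
and (1) finishes the proof.
\end{proof}

\section{Sums over orbits}\label{sec:orbit}

In this section $R=\Q$ and $\rho$ is trivial. Put $\ttt=\HM(S^3)=\Q[U^{-1}]$. The
plan is to determine the map $\HM(N,n)$ by closing up $N$ in several ways.

\sh{a) Closed manifolds}

Let $Z$ be closed and connected, and let $z\in\Lambda^jH_1(Z;\Q)$. If $j=b_1(Z)$,
let $\langle z\rangle$ be the value of $z$ on a fixed generator of
$\Lambda^jH^1(Z;\Z)$. Otherwise put $\langle z\rangle=0$. The next lemma is
standard.

\begin{lem}\label{lem:closed}
Consider the map $\ttt\to\ttt$ defined by $Z$ minus two balls, with a \spc\
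structure $s$ and the insertion $z$. It is zero if $b^+(Z)>0$. If $b^+(Z)=0$, it
is $\pm\langle z\rangle U^e$, where $e=-(c(s)^2+b_2(Z))/8\ge0$.
\end{lem}

\begin{proof}
The group $\overline{\HM}(S^3)$ maps naturally onto $\ttt$. So it is enough to
compute on $\overline{\HM}$, where only reducible solutions count. There the map
vanishes if $b^+(Z)>0$, by \cite[Proposition 3.5.2]{KM}.

Let $b^+(Z)=0$. A reducible solution consists of a point of the
$b_1$--dimensional torus of anti-self-dual connections and a line in the kernel
of its Dirac operator. As in the wall crossing formula \cite{LL}, the count is
the integral over this torus of $z$ times a Segre class of the index bundle. The
terms of positive degree in the Chern character of this bundle are formed from
cup products of classes in $H^1(Z;\Q)$. A product of two such classes has square
zero, and so vanishes because the intersection form is definite. Hence only the
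Segre class of degree zero contributes. The index formula gives $e$, and $e\ge0$
by Donaldson's theorem \cite{D}.
\end{proof}

\sh{b) Generators for the Floer homology}

Let $\mu_1,\mu_2,\mu_3$ be any basis of $H_1(T^3)$, with indices taken modulo
$3$. Let $V_i$ be the filling of $T^3$ by $V$ in which $\mu_i$ bounds a disk. The
\emph{test pairs} for $T^3$ are the six pairs of a filling and an insertion
\[
(V_i,1)\quad\text{and}\quad(V_{i+1},\mu_{i+2}),\qquad i=1,2,3 .
\]
The two pairs displayed for a given $i$ are called \emph{partners}. The test
pairs for $T^3\#T^3$ are the $36$ pairs $(P\natural P',zz')$ made from two of
these, and partners are taken in each factor. A test pair $a=(P,z)$ for $Y$
defines a cobordism map $\sigma_a\colon\ttt\to\HM(Y)$.

\begin{lem}\label{lem:test}
The map $\bigoplus_a\sigma_a\colon\bigoplus_a\ttt\to\HM(Y)$ is an isomorphism.
\end{lem}

\begin{proof}
With its orientation reversed, a test pair $b$ defines a map
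$\pi_b\colon\HM(Y)\to\ttt$. The manifold $V_i\cup-V_j$ is $T^2\times S^2$ if
$i=j$. Otherwise it is $S^1\times S^3$, with $H_1$ generated by the third basis
element. For $T^3\#T^3$ one gets connected sums of two such manifolds. By the
composition law and Lemma \ref{lem:closed}, $\pi_b\sigma_a$ is $\pm1$ if $a$ and
$b$ are partners, and is zero otherwise. So $\bigoplus\sigma_a$ is a split
injection of $\Q[U]$--modules. Since $U$ is locally nilpotent on $\HM(Y)$, it
remains to show that the dimension of $\ker U$ is at most the number of test
pairs.

Over $\Z/2$, the group $\widehat{HF}(Y)$ has dimension $6$ for $T^3$ \cite{OS2},
and hence dimension $36$ for $T^3\#T^3$ \cite{OS1}. This dimension is the sum of
the dimensions of the kernel and cokernel of $U$ on $HF^+(Y)$. By \cite{KLT},
$HF^+(Y)$ and $\HM(Y)$ are isomorphic as $U$--modules. Hence the mapping cone of
$U$ on the monopole complex has homology of dimension $6$ or $36$ over $\Z/2$. By
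the universal coefficient theorem its dimension over $\Q$ is no larger, and this
bounds $\dim\ker U$.
\end{proof}

\sh{c) The sums}

\begin{prop}\label{prop:van}
Let $X=W\cup_YN$ be closed, with $W$ and $N$ connected and $b^+(W)\ge1$. Suppose
that $b^+(N)>0$ or $b_3(N)>0$. Then $\sum_{g\in G}\sw_X(gs)=0$ for every
$s=w\cup n$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:pair} and Lemma \ref{lem:test}, it suffices to show that
$\HM(N,n)\,\sigma_a=0$ for each test pair $a=(P,z)$. This composition is a sum of
maps as in Lemma \ref{lem:closed}, for $Z=P\cup N$. If $b^+(N)>0$, they all
vanish.

If $b_3(N)>0$, take a non-zero class in $H^1(N,\partial N;\Q)=H^1(Z,P;\Q)$. Since
$P$ is connected, its image in $H^1(Z;\Q)$ is non-zero, and this image vanishes
on $H_1(P)$. So $H_1(P)$ does not span $H_1(Z;\Q)$, and $\langle z\rangle=0$.
\end{proof}

Now let $N$ be thin, and put $e(n)=-(c(n)^2+b^-(N))/8$. The null space of the
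intersection form of $N$ has rank $3-b_1(N)$. So $\chi(N)=4-2b_1(N)+b^-(N)$, and
\begin{equation}\label{eq:dn}
d(n)=b_1(N)-2-2e(n).
\end{equation}

\begin{prop}\label{prop:thin}
Let $N$ be thin with $b_1(N)>0$, and let $n\in\sss(N)$ and $n_0\in\sss(N_0)$.
Then $e(n)\ge0$, and $\HM(N,n)=\pm\nu\,U^{e(n)}\HM(N_0,n_0)$. Consequently, if
$X=W\cup N$ with $b^+(W)\ge1$, and $s=w\cup n$ has $d(s)\ge0$, then
\begin{equation}\label{eq:thin}
\sum_{g\in G}\sw_X(gs)=\pm\nu\sum_{s_0}\sw_{W\cup N_0}(s_0),
\end{equation}
where $s_0$ runs over the structures that agree with $s$ on $W$.
\end{prop}

\begin{proof}
Let $\theta_i$ be the basis of $H^1(T^3)$ dual to the $\mu_i$, and put
$Z_i=V_i\cup N$. Then $H^1(Z_i)=K_N\cap\mu_i^\perp$. The \spc\ structures on
$Z_i$ that extend the one underlying $n$ form an orbit of
$G_i=H^1(T^3)/(K_N+\mu_i^\perp)$, and $b^+(Z_i)=\rank G_i$. When $G_i$ is finite,
each of these structures has $e=e(n)$ in Lemma \ref{lem:closed}.

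\textbf{Case 1}\quad $b_1(N)=1$. Choose the basis so that $K_N$ is generated by
$\nu\theta_1$. Then $b^+(Z_2)$ and $b^+(Z_3)$ are positive, while $b_1(Z_1)=0$
and $|G_1|=\nu$. So $\HM(N,n)\,\sigma_a$ is $\pm\nu U^{e(n)}$ for $a=(V_1,1)$,
and is zero for the other five pairs.

\textbf{Case 2}\quad $b_1(N)=2$. Choose the basis so that $K_N$ is generated by
$\nu_2\theta_2$ and $\nu_3\theta_3$, with $\nu_2\nu_3=\nu$. Then $b^+(Z_1)>0$.
The group $H^1(Z_3)$ is generated by $\nu_2\theta_2$, so $(V_3,1)$ and
$(V_3,\mu_1)$ give zero. The group $H^1(Z_2)$ is generated by $\nu_3\theta_3$,
and $|G_2|=\nu_2$. So $\HM(N,n)\,\sigma_a$ is $\pm\nu U^{e(n)}$ for
$a=(V_2,\mu_3)$, and is zero for the other five pairs.

In both cases some $Z_i$ is negative definite, so $e(n)\ge0$. The same
computation applies to $N_0$, with the same basis and with $\nu=1$ and $e=0$.
Lemma \ref{lem:test} now gives the identity of maps. Since
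$d(w\cup n_0)=d(s)+2e(n)$, Proposition \ref{prop:pair} turns it into
\eqref{eq:thin}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fin}(3)]
By part (2), assume that $\partial W$ is connected and that $G_W$ has rank $1$.
Choose a primitive $t\in H_2(\partial W)$ with $\varpi(t)>0$. For $s\in\sss(W)$,
the number $\sw_W(t^ks)$ is zero for $k\ll0$. By part (1), $(1-g)\SW_W$ is finite
for all $g\in G_W$. So this number equals a constant $a$ for $k\gg0$, and $a$
depends only on the orbit $G_Ws$.

The coefficients of $(1-t)\SW_W$ on this orbit add up to
$a\,[G_W:\langle t\rangle]$. Up to a common sign, they are the invariants of
$E_2\cup W$ on one orbit. Proposition \ref{prop:van}, with $W$ in the role of
$N$, gives $a=0$. So $\SW_W$ is finite on each orbit. It vanishes on every orbit
where $(1-t)\SW_W$ does, and hence is a finite sum. Independence of $\varpi$
follows from part (1) by cancelling $1-t$.
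\end{proof}

\section{Proofs of the gluing theorems}

\sh{a) Reduction to closed manifolds}

Suppose that $\partial X\ne\varnothing$. In each boundary component choose a
primitive class $f_j$ with $\varpi(f_j)\ne0$, and attach $E_2$ with fiber $f_j$.
The result is a closed manifold $\hat X$ with $b^+\ge2$, in which $M$ is still
inessential. A submanifold containing $E_2$ is not thin, so $M$ is exceptional in
$\hat X$ only if it is exceptional in $X$.

Put $D=\prod_j(1-f_j)$, and let $\iota$ denote gluing on the copies of $e_2$.
Theorem \ref{thm:T} and Proposition \ref{prop:fin} give
\begin{equation}\label{eq:cap}
\SW_{\hat X}=\pm\iota(D\SW_X),\qquad
\SW_{\hat X_M}=\pm\iota(D\SW_{X_M}).
\end{equation}
Both $\iota$ and multiplication by $D$ are injective on $\varpi$--series. So
Theorems \ref{thm:main} and \ref{thm:I} for $\hat X$ imply the same theorems for
$X$. Likewise, for exceptional $M$, Theorem \ref{thm:exc} for $\hat X$ computes
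$\SW_X$ through \eqref{eq:cap}. From now on, $X$ is closed.

\sh{b) Proof of Theorem \ref{thm:I}}

Let $t\in H_2(M)$ be primitive, and represent it by a linear $2$--torus $T$.
Identify a neighborhood of $M$ with $M\times[-1,1]$ and the closure of its
complement with $X_M$. Let $V$ be a small tubular neighborhood of
$T\times\{0\}$, and let $Q$ be its exterior in $M\times[-1,1]$. Then $Q$ is the
product of $T$ with a pair of pants. Its boundary consists of $\partial V$ and
two copies $M_1$, $M_2$ of $M$. Put $W=X_M\cup Q$, so that $X=W\cup V$. The
argument has four steps.

\medskip\textbf{Step 1}\quad This step computes $\SW_Q$. Attaching three copies
of $E_1$ to $Q$, with fiber $T$, gives $E(3)=E_1\cup E_2$. By Theorem
\ref{thm:T} and \eqref{eq:ex}, it follows that
\[
\SW_Q=\pm(1-t)\,q\qquad\text{for some }q\in\sss(Q).
\]
The same theorem, applied to $E_1\cup Q\cup V\cong E_1$, gives
$e_1\cup q\cup v=e_1$. Since $H_2(M)$ injects into $H_2(E_1)$, this means that
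$q\cup v$ is the product structure on $M\times[-1,1]$.

\medskip\textbf{Step 2}\quad This step shows that $W$ can be taken apart along
essential tori. Two boundary circles generate $H_1$ of a pair of pants, so
$H_2(M_1)$ and $H_2(M_2)$ together generate $H_2(Q)$. Their images in $H_2(W)$
therefore generate a group that contains the image of $H_2(\partial W)$. By Lemma
\ref{lem:top}(1), this group is infinite. So one of the two tori, say $M_1$, is
essential in $W$.

Cut $W$ along $M_1$. The component that contains $Q$ is $W'=X'\cup_{M_2}Q$, where
$X'$ is the component of $X_M$ adjacent to $M_2$. Since $Q$ retracts onto $M_2$,
the manifold $W'$ retracts onto $X'$, and $H_2(X')$ injects into $H_2(W')$. By
Lemma \ref{lem:top}(1) for $X'$, the torus $M_2$ is essential in $W'$.

\medskip\textbf{Step 3}\quad Apply Theorem \ref{thm:T} to $M_1\subset W$ and then
to $M_2\subset W'$. The two applications may need different classes $\varpi$.
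This is permitted, because $W'$ has disconnected boundary and so $\SW_{W'}$ is
independent of $\varpi$ up to sign. By Step 1, the result is
\[
\SW_W=\pm\bigl((1-t)\SW_{X_M}\bigr)\cup q .
\]
The factor $1-t$ can be placed on either copy of $M$, since the two copies of $T$
are homologous in $Q$. By Proposition \ref{prop:fin}, the sum $(1-t)\SW_{X_M}$ is
finite and, up to sign, independent of the classes used.

Now glue in $v$. The class $t$ is torsion in $H_2(X)$, so Corollary
\ref{cor:torres}(3) applies to the left side, and Step 1 applies to the right
side. This gives a sign $\varepsilon_t$ such that
\begin{equation}\label{eq:t}
(1-t)\SW_X=\varepsilon_t\,B_t,\qquad\text{where }
B_t=\wp\bigl((1-t)\SW_{X_M}\bigr).
\end{equation}

\medskip\textbf{Step 4}\quad It remains to see that one sign serves for all $t$.
Decompose complex valued functions on $\sss(X)$ according to the characters
$\chi$ of the finite group $G$. Since $(1-t')B_t=(1-t)B_{t'}$, each $\chi\ne1$
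determines a function $B^\chi$ such that the $\chi$--part of $B_t$ is
$(1-\chi(t))B^\chi$ for all $t$. By \eqref{eq:t}, the $\chi$--part of $\SW_X$ is
$\varepsilon_tB^\chi$ whenever $\chi(t)\ne1$.

Any two non-trivial characters are both non-trivial on some primitive $t$: one
can take a basis element or a product of two distinct basis elements. So there is
a single sign $\varepsilon$ such that the $\chi$--part of $\SW_X$ is
$\varepsilon B^\chi$ for all $\chi\ne1$. The invariant part of $B_t$ is zero by
\eqref{eq:t}. Hence $(1-t)\SW_X=\varepsilon B_t$ for every primitive $t$, and the
elements $1-t$ generate $I$. \qed

\sh{c) Proof of Theorem \ref{thm:main}}

No component of $X_M$ is thin, so the first assertion is Proposition
\ref{prop:fin}. By Theorem \ref{thm:I}, the difference
$\SW_X-\varepsilon\,\wp(\SW_{X_M})$ is annihilated by $I$. It is therefore
constant on each orbit of the finite group $G$. So it is enough to show that each
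of its two terms has sum zero over every $G$--orbit.

By Lemma \ref{lem:top}(3), some component of $X_M$ has $b^+\ge1$. Let $H_2(M)$
act through a copy of $M$ in the boundary of this component. By Corollary
\ref{cor:torres}(2), the finite sum $\SW_{X_M}$ has sum zero over each orbit of
this action. The preimage under $\wp$ of a $G$--orbit is a union of such orbits.
This deals with the second term.

For the first term, suppose first that $M$ separates. Write $X=W\cup N$ with
$b^+(W)\ge1$. Since $N$ is not thin, Proposition \ref{prop:van} applies.

If $M$ does not separate, choose an embedded loop $\gamma$ that meets $M$ once,
transversely. Let $N$ be a regular neighborhood of $M\cup\gamma$. Then
$Y=\partial N$ is $T^3\#T^3$, and $b^+(N)=0$ and $b_3(N)=1$. The image of
$H_2(Y)$ in $H_2(X)$ is again $G$. So Lemma \ref{lem:top}(3) shows that the
connected exterior $W$ of $N$ has $b^+(W)=b^+(X)\ge1$. Proposition
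\ref{prop:van} applies once more. \qed

\sh{d) Proof of Theorem \ref{thm:exc}}

Take the $A_i$ from Proposition \ref{prop:A}. That proposition gives the first
case, and Corollary \ref{cor:torres} gives \eqref{eq:A}.

Suppose that $d(n)\ne0$. Then $d(n)<0$, by \eqref{eq:dn} and Proposition
\ref{prop:thin}. The coefficients of $(1-t_i)\SW_N$ on the orbit of $n$ are
invariants of the closed manifold $E_2\cup N$ in negative dimension, so they
vanish. By Theorem \ref{thm:I}, $\sw_X$ is constant on the orbit $Gs$. Dividing
\eqref{eq:thin} by $|G|$ gives \eqref{eq:exc2}. \qed

\sh{e) Proof of Theorem \ref{thm:sharp}}

Let $N'$ be $V$ if $b_1(N)=1$, and the exterior of the unknotted $2$--torus in
$S^4$ if $b_1(N)=2$. Glue $N'$ to $N$ so that $K_{N'}$ and $K_N$ are
complementary over $\Q$. In $Z=N'\cup N$ the torus is inessential, and
$b_1(Z)=b^+(Z)=0$.

The manifolds $L=K3\,\#\,\overline{\C P^2}$ and
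$L'=3\C P^2\#\,20\overline{\C P^2}$ are homeomorphic \cite{F}. Put $W=L\#N'$ and
$W'=L'\#N'$. Lemma \ref{lem:top} gives $b^+(N'\cup E_1)\ge1$. So each of
$W\cup E_1$, $W'\cup E_1$ and $W'\cup N$ is a connected sum of two manifolds with
$b^+>0$, and has vanishing invariants. By Theorem \ref{thm:T},
$\SW_W=\SW_{W'}=0$.

On the other hand, $Z$ has a \spc\ structure with $c^2=-b_2(Z)$, by \cite{D}.
Connected sum with this structure preserves the invariants of $L$ up to sign
(\cite{KMT}, or Lemma \ref{lem:closed}). So $W\cup N=L\#Z$ has non-zero
invariants. \qed

\section{Implications}

\sh{a) Non-separating examples}

The two sides of \eqref{eq:main} need not vanish when $M$ is inessential. Let
$\Sigma$ be a surface of genus $g\ge1$ with two boundary circles. Form $X$ by
identifying the two boundary components of $T^2\times\Sigma$ through a matrix
$\varphi\in SL(3,\Z)$ that does not have $1$ as an eigenvalue. The resulting
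torus $M$ is non-separating, and $G$ is the finite cokernel of $\varphi_*-1$ on
$H_2(T^3)$. Also $b^+(X)=2g$. The manifold $T^2\times\Sigma$ is assembled from
$2g$ copies of $Q$ along essential tori. So Theorems \ref{thm:T} and
\ref{thm:main} give
\[
\SW_X=\pm(1-t)^{2g}s
\]
for some $s$, where $t\in G$ is the class of $T^2$. This is non-zero exactly when
$t$ is non-trivial in $G$.

\sh{b) Knot surgery along a torus of finite order}

Fintushel and Stern \cite{FS} proved their knot surgery formula for tori of
infinite order in homology. Null-homologous tori can be approached through
\cite{MMS}, as in \cite{B}. The next corollary covers all tori of finite order.

\begin{cor}
Let $X$ be closed with $b^+(X)\ge2$, and let $T\subset X$ be a $2$--torus whose
class $t$ is torsion. Let $X_K$ be the result of knot surgery along $T$, using a
knot $K$ with symmetrized Alexander polynomial $\Delta_K$. Under the natural
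identification of \spc\ structures, $\SW_{X_K}=\pm\Delta_K(t)\SW_X$.
\end{cor}

\begin{proof}
Write $X=W\cup V$ and $X_K=W\cup N$, where $N$ is the product of a circle with
the knot exterior. Then $K_N=K_V$, and relative Chern classes identify $\sss(N)$
with $\sss(V)$. This identifies $\sss(X_K)$ with $\sss(X)$. By \cite{MT},
$\SW_N=\pm\Delta_K(t)\SW_V$. Since $d=0$ on $\sss(N)$ and on $\sss(V)$, formula
\eqref{eq:exc1} computes both invariants from the same sums $A_i$.
\end{proof}

\sh{c) Restrictions on embedded tori}

\begin{cor}
Let $X$ be closed with $b^+(X)\ge2$. Suppose that $X$ is symplectic, or that
$H_1(X)$ is torsion free and $\SW_X\ne0$. Then every $3$--torus in $X$ is
essential or bounds a thin submanifold. In particular, every non-separating
$3$--torus in $X$ is essential.
\end{cor}

\begin{proof}
Suppose that $M$ is inessential and not exceptional. Section 5c shows that
$\sw_X$ has sum zero over each orbit of the finite group $G$. If $H_1(X)$ is
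torsion free, then so is $H_2(X)$. In that case $G$ is trivial and $\SW_X=0$. If
$X$ is symplectic, the canonical \spc\ structure has invariant $\pm1$, and every
other structure with the same real Chern class has invariant zero \cite{T2}. So
the sum over its orbit is not zero.
\end{proof}

\begin{thebibliography}{MMS}\small

\bibitem[B]{B} \emph{Braided tori and small simply connected four-manifolds},
preprint (2026), arXiv:2612.21066.

\bibitem[D]{D} S. K. Donaldson, \emph{The orientation of Yang--Mills moduli
spaces and $4$--manifold topology}, J. Differential Geom. 26 (1987), 397--428.

\bibitem[FS]{FS} R. Fintushel and R. Stern, \emph{Knots, links, and
$4$--manifolds}, Invent. Math. 134 (1998), 363--400.

\bibitem[F]{F} M. Freedman, \emph{The topology of four-dimensional manifolds},
J. Differential Geom. 17 (1982), 357--453.

\bibitem[Fy]{Fy} K. Fr\o yshov, \emph{Monopole Floer homology for rational
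homology $3$--spheres}, Duke Math. J. 155 (2010), 519--576.

\bibitem[JM]{JM} S. Jabuka and T. Mark, \emph{Product formulae for
Ozsv\'ath--Szab\'o $4$--manifold invariants}, Geom. Topol. 12 (2008),
1557--1651.

\bibitem[KMT]{KMT} D. Kotschick, J. Morgan and C. H. Taubes, \emph{Four-manifolds
without symplectic structures but with nontrivial Seiberg--Witten invariants},
Math. Res. Lett. 2 (1995), 119--124.

\bibitem[KM]{KM} P. Kronheimer and T. Mrowka, \emph{Monopoles and
three-manifolds}, Cambridge University Press, 2007.

\bibitem[KLT]{KLT} \c C. Kutluhan, Y.-J. Lee and C. H. Taubes,
\emph{$HF=HM$, I--V}, Geom. Topol. 24 (2020).

\bibitem[LL]{LL} T.-J. Li and A. Liu, \emph{General wall crossing formula},
Math. Res. Lett. 2 (1995), 797--810.

\bibitem[L]{L} F. Lin, \emph{A Morse--Bott approach to monopole Floer homology
and the triangulation conjecture}, Mem. Amer. Math. Soc. 255 (2018).

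\bibitem[MT]{MT} G. Meng and C. H. Taubes, \emph{$\underline{SW}$ = Milnor
torsion}, Math. Res. Lett. 3 (1996), 661--674.

\bibitem[MMS]{MMS} J. Morgan, T. Mrowka and Z. Szab\'o, \emph{Product formulas
along $T^3$ for Seiberg--Witten invariants}, Math. Res. Lett. 4 (1997),
915--929.

\bibitem[OS1]{OS1} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and
three-manifold invariants: properties and applications}, Ann. of Math. 159
(2004), 1159--1245.

\bibitem[OS2]{OS2} P. Ozsv\'ath and Z. Szab\'o, \emph{Absolutely graded Floer
homologies and intersection forms for four-manifolds with boundary}, Adv. Math.
173 (2003), 179--261.

\bibitem[P]{P} B. D. Park, \emph{A gluing formula for the Seiberg--Witten
invariant along $T^3$}, Michigan Math. J. 50 (2002), 593--611.

\bibitem[ST]{ST} \emph{The Seiberg--Witten simple type conjecture}, preprint
(2026), arXiv:2612.19395.

\bibitem[T1]{T1} C. H. Taubes, \emph{The Seiberg--Witten invariants and
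$4$--manifolds with essential tori}, Geom. Topol. 5 (2001), 441--519.

\bibitem[T2]{T2} C. H. Taubes, \emph{The Seiberg--Witten invariants and
symplectic forms}, Math. Res. Lett. 1 (1994), 809--822; \emph{More constraints on
symplectic forms from Seiberg--Witten invariants}, Math. Res. Lett. 2 (1995),
9--13.

\end{thebibliography}
\end{document}
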